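\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[section]
{\theoremstyle{remark}\newtheorem{Rem}{Remark}}
{\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}}

\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\title[Torsion of large rank in hyperelliptic Jacobians]{Torsion subgroups of large rank in Jacobians of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m>1$ be an integer, $\CC$ a hyperelliptic curve over $\QQ$, and $J$ its Jacobian. J.~Gillibert and A.~Levin asked whether $J(\QQ)$ can contain $(\ZZ/m\ZZ)^r$ with $r$ arbitrarily large. The answer was known only for $m=2$.

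We prove that it is positive for $m=4$, and that the same holds with $\mu_4$ in place of $\ZZ/4\ZZ$. More generally, over an infinite field of characteristic different from $2$, every Galois module that is free of finite rank over $\ZZ/4\ZZ$ and trivial modulo $2$ embeds in hyperelliptic Jacobians of every sufficiently large genus. For arbitrary $m$ we construct a hyperelliptic curve over the field of fifth roots of unity whose Jacobian has a subgroup $(\ZZ/m\ZZ)^5$ of rational points.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K_0$ be a field of characteristic different from $2$. By a {\sl hyperelliptic curve} over $K_0$ we mean a smooth projective geometrically irreducible curve $\CC$ of genus $g\ge2$ that is a double cover of $\PP^1$ over $K_0$. We write $J$ for its Jacobian. If $m>1$ is an integer and $A$ is a finite abelian group, then the {\sl $m$-rank} of $A$ is the largest $r$ such that $A$ contains $(\ZZ/m\ZZ)^r$.

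Rational torsion points of $J$ give rise to ideal classes. Namely, if $K_0=\QQ$ and $\CC$ has a rational Weierstrass point, then there are infinitely many imaginary quadratic fields whose class group has $m$-rank at least that of $J(\QQ)_{\mathrm{tors}}$ \cite[Cor.~3.2]{GL1}. Galois submodules of $J$ isomorphic to $\mu_m^r$ can be used in a similar way \cite{BG}. This led J.~Gillibert and A.~Levin to two questions \cite[Question~1.6 and the discussion following it]{GL2}. Fix $m$, and let $\CC$ run through the hyperelliptic curves over $\QQ$.
\begin{itemize}
\item Is the $m$-rank of $J(\QQ)_{\mathrm{tors}}$ unbounded?
\item Can $J$ contain $\mu_m^r$ with $r$ arbitrarily large?
\end{itemize}

For $m=2$ both answers are positive, since all Weierstrass points may be taken rational. To our knowledge, no other case has been settled.

For general $m$ the best result recorded in \cite{GL2} is that the $m$-rank can be at least $2$. This is a geometric form of a theorem of Y.~Yamamoto \cite{Yam}; see \cite[Lemma~3.3]{GL1}. Larger ranks are known for a few small $m$. A construction of M.~Craig \cite{Craig} gives $(\ZZ/3\ZZ)^4$ (see \cite[Sect.~2.2]{GL2}, and \cite{LYW} for more on $m=3$), and one of J.-F.~Mestre \cite{Mestre} gives $\mu_5^3$. Split Jacobians of genus $2$ and $3$ with large torsion subgroups were constructed in \cite{HLP}.

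We prove the following.
\begin{itemize}
\item[1.] Both questions have a positive answer for $m=4$. For every $r$ and every sufficiently large $g$ there are infinitely many genus $g$ hyperelliptic curves over $\QQ$, with a rational Weierstrass point, whose Jacobian contains $(\ZZ/4\ZZ)^r\times\mu_4^r$ (Corollary~\ref{answer}).
\item[2.] The same is true over every infinite field $K_0$ of characteristic different from $2$, and for every Galois module that is free of finite rank over $\ZZ/4\ZZ$ and trivial modulo $2$ (Theorem~\ref{main}).
\item[3.] Over such a field, every generalized dihedral group $(\ZZ/4\ZZ)^r\rtimes\{\pm1\}$ is the group of a regular Galois cover of $\PP^1$ whose nontrivial inertia groups all have order $2$ (Corollary~\ref{dihedral}).
\item[4.] If $K_0=\QQ(\zeta_5)$, then for {\sl every} $m$ there is a hyperelliptic curve over $K_0$ such that $J(K_0)$ contains $(\ZZ/m\ZZ)^5$ (Theorem~\ref{five}).
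\end{itemize}

We do not settle the two questions for any $m$ other than $4$. Assertion~4 is a partial result for the remaining $m$, over a field that does not depend on $m$.

Assertion~1 has a classical counterpart. The $4$-rank of class groups of quadratic fields is unbounded, by the criterion of R\'edei and Reichardt \cite{RR} together with Dirichlet's theorem and quadratic reciprocity. The criterion carries over to $K_0(x)$, but the other two tools do not. We replace both of them by taking norms from a multiquadratic extension of $K_0(x)$.

The proof of assertion~4 uses the pullback of the Poincar\'e bundle of an elliptic curve. This is the geometric form of the class group pairing of Mazur and Tate \cite{MT}, \cite{Gil}, and the triviality of such a pullback on a curve is also the starting point of \cite{EL}.

Section~\ref{prel} recalls the description of points of order $2$ and gives a criterion for halving them. In Section~\ref{four} we prove assertions 1--3. Section~\ref{ell} is independent of the two preceding ones; it explains how multiplication on an elliptic curve produces torsion points on hyperelliptic Jacobians. In Section~\ref{icos} we apply this to the hyperelliptic curve branched at the vertices of an icosahedron and obtain assertion~4.

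\section{Preliminaries}\label{prel}

We fix an algebraic closure $K$ of $K_0$ and put $F=K_0(x)$. Let $f\in K_0[x]$ be a polynomial of degree $2g+1$ without multiple roots, not necessarily monic. We write $\CC_f$ for the smooth projective model of $y^2=f(x)$ and $J$ for its Jacobian. The curve $\CC_f$ has a single point $\infty$ at infinity, which is a $K_0$-rational Weierstrass point. Its function field is $F(\sqrt f)$, and $\iota$ denotes the involution $(x,y)\mapsto(x,-y)$.

If $D$ is a divisor on $\CC_f$, then $[D]\in J(K)$ denotes the class of $D-\deg(D)(\infty)$. We have $[\iota D]=-[D]$, and $[D]\in J(K_0)$ if $D$ is defined over $K_0$. For a polynomial $u\in K[x]$ that divides $f$ we put
$$T_u=\sum_{u(w)=0}[(w,0)].$$
Then $2T_u=0$, and $T_u=0$ if and only if $\deg u$ equals $0$ or $2g+1$ \cite[Ch.~IIIa, \S2]{Tata}. Clearly $T_{uv}=T_u+T_v$ if $uv$ divides $f$.

The following lemma is the analogue of the R\'edei--Reichardt criterion. It is a standard part of $2$-descent (see \cite{Schaefer}, and \cite{Zarhin} for explicit halves of points), and we include the short proof.

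\begin{lem}\label{half}
Let $u\in K_0[x]$ divide $f$. If $u$ is a norm from $F(\sqrt f)$ to $F$, then $T_u\in2J(K_0)$.
\end{lem}

\begin{proof}
Let $u$ be the norm of $h$. For a monic irreducible $p\in K_0[x]$, let $D_p$ be the part of the divisor of $h$ that lies over the zeros of $p$. Then $\sum_p[D_p]=0$.

If $p$ divides $f$, then there is one place over $p$, it is ramified, and the order of $h$ there equals the order of $u$ at $p$. So $[D_p]=T_p$ if $p$ divides $u$, and $[D_p]=0$ otherwise.

If $p$ does not divide $f$, then $u$ has order $0$ at $p$. For inert $p$ this gives $D_p=0$. If $p$ splits into $\mathfrak p$ and $\iota\mathfrak p$, then $D_p=n(\mathfrak p-\iota\mathfrak p)$ for some integer $n$, and $[D_p]=2n[\mathfrak p]\in2J(K_0)$.

Summing over $p$, we get $T_u\in2J(K_0)$.
\end{proof}

We will also use the symmetry of the norm condition.

\begin{lem}\label{sym}
Let $a,b\in F$ be nonsquares. If $b$ is a norm from $F(\sqrt a)$, then $a$ is a norm from $F(\sqrt b)$.
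\end{lem}

\begin{proof}
Write $b=A^2-aB^2$ with $A,B\in F$. Since $b$ is not a square, $B\ne0$. Hence $a=(A/B)^2-b(1/B)^2$.
\end{proof}

\section{Points of order $4$}\label{four}

\begin{defn}
A sequence of nonconstant polynomials $f_1,\dots,f_s\in K_0[x]$ is called {\sl compatible} if $f_1\cdots f_s$ has no multiple roots and $f_j$ is a norm from $F(\sqrt{f_i})$ whenever $i<j$.
\end{defn}

\begin{thm}\label{comp}
Let $f_1,\dots,f_{r+1}$ be a compatible sequence such that
$$f=-f_1f_2\cdots f_{r+1}$$
has odd degree, and let $J$ be the Jacobian of $\CC_f$. Then $T_{f_1},\dots,T_{f_r}$ are linearly independent over $\ZZ/2\ZZ$ and lie in $2J(K_0)$. In particular, $J(K_0)$ contains $(\ZZ/4\ZZ)^r$.
\end{thm}

\begin{proof}
A nonempty sum of distinct $T_{f_i}$ with $i\le r$ equals $T_u$, where $u$ is nonconstant and prime to $f_{r+1}$. So it is not zero.

Fix $i$. By Lemma~\ref{sym}, every $f_j$ with $j\ne i$ is a norm from $F(\sqrt{f_i})$. So is $-f_i$, which is the norm of $\sqrt{f_i}$. Hence their product $f$ is a norm from $F(\sqrt{f_i})$. By Lemma~\ref{sym} again, $f_i$ is a norm from $F(\sqrt f)$, and Lemma~\ref{half} gives $Q_i\in J(K_0)$ with $2Q_i=T_{f_i}$.

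The homomorphism $(\ZZ/4\ZZ)^r\to J(K_0)$ defined by $Q_1,\dots,Q_r$ is injective on the elements of order $2$, and therefore injective.
\end{proof}

\begin{example}\label{genus3}
Let $K_0=\QQ$, $f_1=x$, and $f_2=(x-1)^2-x$. The norm of $2+\sqrt{f_1}+\sqrt{f_2}$ from $F(\sqrt{f_1},\sqrt{f_2})$ to $F$ is
$$f_3=(4-f_1-f_2)^2-4f_1f_2=x^4-8x^3+10x^2+8x+9.$$
The sequence $f_1,f_2,f_3$ is compatible. So the Jacobian of the genus $3$ curve
$$y^2=-x(x^2-3x+1)(x^4-8x^3+10x^2+8x+9)$$
has a subgroup $(\ZZ/4\ZZ)^2$ of rational points.
\end{example}

We now show that the step from $f_1,f_2$ to $f_3$ can be repeated indefinitely. Let $j\ge0$, and let $f_1,\dots,f_j\in K_0[x]$ be monic polynomials of positive even degree whose product has no multiple roots. Put
$$L_j=F\bigl(\sqrt{f_1},\dots,\sqrt{f_j}\bigr).$$
The double covers $y_i^2=f_i(x)$ of $\PP^1$ have disjoint nonempty branch loci. So their fibre product $Y_j$ is a smooth projective geometrically irreducible curve with function field $L_j$. It is a Galois cover of $\PP^1$ with group $\Delta=(\ZZ/2\ZZ)^j$. Its fibre over $x=\infty$ consists of $2^j$ points, all defined over $K_0$.

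We call $\theta\in L_j$ {\sl admissible} if all its poles lie over $x=\infty$, $d\theta\ne0$, and $\sigma\theta\ne\theta$ for every $\sigma\in\Delta$ other than $1$. For such $\theta$ we put
$$P_\theta(x,c)=\prod_{\sigma\in\Delta}(\sigma\theta-c)\in K_0[x,c].$$

\begin{lem}\label{fibres}
Let $\theta\in L_j$ be admissible, and let $\kappa_1,\dots,\kappa_s$ be distinct elements of $K$. Then for all but finitely many $t\in K$ the polynomial
$$f_1(x)\cdots f_j(x)\prod_{a=1}^sP_\theta(x,\kappa_a+t)$$
has no multiple roots.
\end{lem}

\begin{proof}
If $\sigma\ne1$, then $\theta-\sigma\theta$ is a nonzero function that $\sigma$ takes to its negative, so it is not constant. Hence the function
\begin{equation}\label{diff}
\theta-\sigma\theta-\kappa_a+\kappa_b
\end{equation}
is nonzero unless $\sigma=1$ and $a=b$. Let $Z$ be the set of points of $Y_j(K)$ with $x\ne\infty$ that are zeros of $f_1\cdots f_j$, of $d\theta$, or of one of the nonzero functions \eqref{diff}. This set is finite. We exclude the finitely many $t$ for which some $\kappa_a+t$ lies in $\theta(Z)$.

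The multiplicity of $x_0\in K$ as a root of $P_\theta(x,c)$ is the sum of the orders of $\theta-c$ at the points over $x_0$. Let $R$ be a zero of $\theta-\kappa_a-t$ with $x(R)\ne\infty$. Then $R\notin Z$, so $R$ is a simple zero and $x(R)$ is not a root of $f_1\cdots f_j$.

Suppose that a point $\sigma(R)$ of the same fibre is a zero of $\theta-\kappa_b-t$. Then \eqref{diff} vanishes at $R$, and therefore $\sigma=1$ and $a=b$. Thus $x(R)$ is a simple root of the product.
\end{proof}

By a {\sl Galois module} over $K_0$ we mean a finite abelian group with an action of $\Gamma=\mathrm{Aut}(K/K_0)$ that factors through a finite Galois extension of $K_0$.

\begin{thm}\label{main}
Let $K_0$ be an infinite field of characteristic different from $2$. Let $M$ be a Galois module over $K_0$ that is free of rank $r\ge1$ over $\ZZ/4\ZZ$, and suppose that $\Gamma$ acts trivially on $M/2M$. Then there is an integer $g_0$ with the following property.

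For every $g\ge g_0$ there are infinitely many genus $g$ hyperelliptic curves over $K_0$, pairwise nonisomorphic over $K$, that have a $K_0$-rational Weierstrass point and whose Jacobian contains a Galois submodule isomorphic to $M$.
\end{thm}

\begin{proof}
Let $K_1=K_0(\kappa)$ be a finite Galois extension through which the action on $M$ factors, and put $G=\Gal(K_1/K_0)$. Choose a basis $e_1,\dots,e_r$ of $M$. Since the action is trivial modulo $2$, there are homomorphisms $\chi_{ij}:G\to\ZZ/2\ZZ$ such that
\begin{equation}\label{action}
\gamma e_i=e_i+2\sum_{j=1}^r\chi_{ij}(\gamma)e_j\qquad(\gamma\in G).
\end{equation}

{\sl Step 1. The polynomials $f_1,\dots,f_r$.} Suppose that $0\le j<r$ and that we have a compatible sequence $f_1,\dots,f_j$ of monic polynomials of even degree. If $j=0$, we put $\theta=x^2$. If $j>0$, we choose $e>\max_i\deg f_i$ and put
$$\theta=x^e+\sqrt{f_1}+\dots+\sqrt{f_j}.$$
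The function $\theta$ is admissible. Indeed, its conjugates are distinct. If $j>0$ and $\sigma$ changes the sign of $\sqrt{f_1}$ only, then $d(\theta-\sigma\theta)=f_1'\,dx/\sqrt{f_1}\ne0$, so $d\theta\ne0$. In both cases $P_\theta(x,c)$ is monic of positive even degree in $x$.

Since $K_0$ is infinite, Lemma~\ref{fibres} provides $t\in K_0$ such that, with
$$f_{j+1}=\prod_{\delta\in G}\delta(p_{j+1}),\qquad p_{j+1}=P_\theta(x,\kappa+t)\in K_1[x],$$
the product $f_1\cdots f_{j+1}$ has no multiple roots. The polynomial $f_{j+1}\in K_0[x]$ is monic of even degree, and it is the norm from $L_j$ to $F$ of
$$\prod_{\delta\in G}(\theta-\delta\kappa-t)\in L_j.$$
By transitivity of norms, it is a norm from $F(\sqrt{f_i})$ for each $i\le j$. So $f_1,\dots,f_{j+1}$ is compatible.

\smallskip
{\sl Step 2. The last factor.} Let $g_Y$ be the genus of $Y_r$, let $O\in Y_r(K_0)$ be a point over $x=\infty$, and let $n\ge2g_Y+3$ be any odd integer. By the Riemann--Roch theorem there are $\theta_n,\theta_{n-1}\in L_r$ with polar divisors $n(O)$ and $(n-1)(O)$. The characteristic does not divide both $n$ and $n-1$. So at least one of $\theta_n$ and $\theta_n+\theta_{n-1}$ has nonzero differential; call it $\theta$. Its only pole is $O$, which is moved by every $\sigma\ne1$. Hence $\theta$ is admissible.

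For $t\in K_0$ put $f_{r+1}=P_\theta(x,t)$, the norm of $\theta-t$. It has degree $n$, unless $t$ is a value of $\theta$ at another point over $x=\infty$. By Lemma~\ref{fibres}, for all but finitely many $t$ the sequence $f_1,\dots,f_{r+1}$ is compatible and $f=-f_1\cdots f_{r+1}$ has odd degree
$$n+\deg f_1+\dots+\deg f_r.$$
As $n$ varies, the genus of $\CC_f$ takes every sufficiently large value.

Fix $n$. A given $x_0\in K$ is a root of $P_\theta(x,t)$ for only finitely many $t$. So infinitely many branch loci occur as $t$ varies. All of them contain $\infty$ and two fixed roots of $f_1$. A finite subset of $\PP^1(K)$ has only finitely many images under $\mathrm{PGL}_2(K)$ that contain three given points. Therefore the curves $\CC_f$ fall into infinitely many isomorphism classes over $K$.

\smallskip
{\sl Step 3. The embedding of $M$.} By Theorem~\ref{comp} there are $Q_1,\dots,Q_r\in J(K_0)$ with $2Q_i=T_{f_i}$. Put
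$$u_{ij}=\prod_{\delta\in G,\ \chi_{ij}(\delta)=1}\delta(p_j),$$
which is a divisor of $f_j$ in $K_1[x]$. An element $\gamma\in G$ fixes $u_{ij}$ if $\chi_{ij}(\gamma)=0$, and takes it to $f_j/u_{ij}$ if $\chi_{ij}(\gamma)=1$. In both cases
$$\gamma T_{u_{ij}}=T_{u_{ij}}+\chi_{ij}(\gamma)T_{f_j}.$$
Hence the points $Q_i'=Q_i+\sum_jT_{u_{ij}}\in J(K_1)$ satisfy
$$2Q_i'=T_{f_i},\qquad \gamma Q_i'=Q_i'+2\sum_{j=1}^r\chi_{ij}(\gamma)Q_j'.$$
Comparing with \eqref{action}, we see that $e_i\mapsto Q_i'$ is a homomorphism of Galois modules. It is injective, because $T_{f_1},\dots,T_{f_r}$ are linearly independent.
\end{proof}

Since $\Gamma$ acts trivially on $\mu_4/\mu_4^2$, we may take $M=(\ZZ/4\ZZ)^r\times\mu_4^r$. This answers both questions of Section~\ref{intro} for $m=4$.

\begin{cor}\label{answer}
Let $r\ge1$. For every sufficiently large $g$ there are infinitely many genus $g$ hyperelliptic curves over $\QQ$ that have a rational Weierstrass point and whose Jacobian contains the Galois module $(\ZZ/4\ZZ)^r\times\mu_4^r$. In particular, the $4$-rank of $J(\QQ)_{\mathrm{tors}}$ is unbounded.
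\end{cor}

The next statement gives involution realizations in the sense of D\`ebes and Fried \cite{DF}.

\begin{cor}\label{dihedral}
Let $K_0$ be an infinite field of characteristic different from $2$, and let $r\ge1$. There is a geometrically irreducible Galois cover of $\PP^1$ over $K_0$ with group $(\ZZ/4\ZZ)^r\rtimes\{\pm1\}$ in which every nontrivial inertia group has order $2$.
\end{cor}

\begin{proof}
Choose $\CC_f$ with $\mu_4^r\subset J$. The isogeny dual to $J\to J/\mu_4^r$ is an isogeny $A\to J$ with constant kernel $(\ZZ/4\ZZ)^r$. Embed $\CC_f$ in $J$ by $R\mapsto[R]$. Its inverse image $\widetilde\CC\subset A$ is a smooth geometrically irreducible curve \cite[Prop.~9.1]{Milne}.

The translations by the kernel and multiplication by $-1$ act on $\widetilde\CC$ over $K_0$, with quotient $\CC_f/\iota=\PP^1$. The translations act freely, so all stabilizers have order at most $2$.
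\end{proof}

\begin{Rem}
The degree of $f_{j+1}$ in Step~1 exceeds $2^j\deg f_j$. So the bound $g_0$ given by the proof grows faster than exponentially with $r$. We do not know the least genus in which $(\ZZ/4\ZZ)^r$ occurs over $\QQ$.
\end{Rem}

\section{Torsion points and multiplication on an elliptic curve}\label{ell}

In this section $K_0$ has characteristic $0$, and Picard groups are taken over $K$ and written additively. Let $q$ and $h$ be binary forms in $z,w$ over $K_0$, of degrees $4$ and $2d\ge2$. Assume that $qh$ has no multiple factors and that $q$ has a zero in $\PP^1(K_0)$. We consider the double covers of $\PP^1$
$$E:u^2=q,\qquad X_0:v^2=h,\qquad H:y^2=qh.$$
We make $E$ an elliptic curve by taking as origin the point $O$ over a $K_0$-rational zero of $q$. Then $u\mapsto-u$ is multiplication by $-1$.

Let $X=E\times_{\PP^1}X_0$. This is a smooth geometrically irreducible curve, and the projection $\pi:X\to E$ is a ramified double cover. The curve $X$ has the involutions
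$$\sigma:(u,v)\mapsto(u,-v),\qquad\tau:(u,v)\mapsto(-u,v),$$
and it maps to $H$ by $y=uv$.

A morphism $\psi:H\to E$ is called {\sl odd} if it changes sign under $y\mapsto-y$. The odd morphisms over $K$ form a group $\Lambda$, and we regard them also as morphisms $X\to E$. For $\psi\in\Lambda$ we have
\begin{equation}\label{signs}
\pi\sigma=\pi,\qquad\pi\tau=-\pi,\qquad\psi\sigma=\psi\tau=-\psi.
\end{equation}

Let $\LL\in\Pic(E)$ be the class of $(O)$. For morphisms $\alpha,\beta$ from a smooth projective curve $Z$ to $E$ we put
$$\langle\alpha,\beta\rangle=(\alpha+\beta)^*\LL-\alpha^*\LL-\beta^*\LL\in\Pic(Z).$$
By the theorem of the cube \cite[\S6, Cor.~2]{Mumford}, this pairing is additive in each variable. It commutes with pullback along morphisms of curves. If $R\in E(K)$ is viewed as a constant morphism, then $\langle R,\beta\rangle$ is the pullback by $\beta$ of the class of $(-R)-(O)$.

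\begin{thm}\label{lattes}
Suppose that $\End_K(E)=\ZZ$. Let $\psi_1,\dots,\psi_r\in\Lambda$ be defined over $K_0$ and satisfy the following conditions.
\begin{itemize}
\item[(i)] No nontrivial integral linear combination of the $\psi_i$ is constant.
\item[(ii)] Each class $\langle\pi,\psi_i\rangle\in\Pic(X)$ has finite order.
\end{itemize}
For $N\ge2$ let $\CC_N$ be the pullback of $X_0\to\PP^1$ along the map $\PP^1\to\PP^1$ induced by multiplication by $N$ on $E$. Then $\CC_N$ is a hyperelliptic curve over $K_0$ of genus $dN^2-1$. There is an integer $n_0\ge1$ such that, for every $m>1$ and $N=4n_0m$, the Jacobian of $\CC_N$ has a subgroup $(\ZZ/m\ZZ)^r$ of $K_0$-points.
\end{thm}

\begin{proof}
The induced map $\PP^1\to\PP^1$ has degree $N^2$ and is unramified over the zeros of $h$. So $\CC_N\to\PP^1$ has $2dN^2$ branch points, which gives the genus.

Replacing the $\psi_i$ by multiples, we may assume that $\langle\pi,\psi_i\rangle=0$. Consider the homomorphism of abelian varieties
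$$\Psi:E^r\to\Pic^0(X),\qquad(R_1,\dots,R_r)\mapsto\sum_i\langle R_i,\psi_i\rangle.$$
Its kernel is finite. Otherwise, since $\End_K(E)=\ZZ$, the kernel would contain the image of a map $R\mapsto(a_1R,\dots,a_rR)$ with integers $a_i$ not all zero. Then pullback by $\sum a_i\psi_i$ would vanish on $\Pic^0(E)$, contrary to (i). We choose $n_0\ge1$ that kills $\ker\Psi$, and put $N=4n_0m$.

Let
$$X_N=\{(x,R)\in X\times E\mid\pi(x)=NR\},$$
with projections $\rho:X_N\to X$ and $\pi_N:X_N\to E$. The map $\rho$ is \'etale, and $\pi_N$ is a ramified double cover, so $X_N$ is smooth and geometrically irreducible. Over $K$, the cover $\rho$ is Galois with group $E[N]$. The involution $\tau_N(x,R)=(\tau x,-R)$ of $X_N$ has quotient $\CC_N$. We write $\nu:X_N\to\CC_N$ for the quotient map.

For $a=(a_1,\dots,a_r)\in\ZZ^r$ put $\psi_a=\sum a_i\psi_i$ and
$$L_a=\langle\pi_N,\psi_a\rho\rangle\in\Pic(X_N),\qquad M_a=\nu_*L_a\in\Pic(\CC_N).$$
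These classes are defined over $K_0$ and depend additively on $a$. Since $N\pi_N=\pi\rho$, we have
$$NL_a=\rho^*\langle\pi,\psi_a\rangle=0.$$
So $M_a$ is a $K_0$-point of the Jacobian of $\CC_N$, killed by $N$. By \eqref{signs}, $\tau_N^*L_a=L_a$, and therefore $\nu^*M_a=2L_a$.

Suppose that $M_a=0$, so that $2L_a=0$. The deck transformation attached to $R\in E[N]$ replaces $\pi_N$ by $\pi_N+R$. Hence it takes $L_a$ to $L_a+\rho^*\langle R,\psi_a\rangle$. It follows that
$$2\langle R,\psi_a\rangle\in\ker\rho^*\qquad\text{for all }R\in E[N].$$

The kernel of $\rho^*:\Pic(X)\to\Pic(X_N)$ is isomorphic to the character group of $E[N]$, so it has order $N^2$. It contains $\pi^*\bigl(\Pic^0(E)[N]\bigr)$. The latter group also has order $N^2$, because pullback by a ramified double cover is injective. So the two groups coincide, and $\sigma$ acts trivially on $\ker\rho^*$.

On the other hand, $\sigma$ changes the sign of $\langle R,\psi_a\rangle$ by \eqref{signs}. Thus
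$$0=4\langle R,\psi_a\rangle=\Psi(4a_1R,\dots,4a_rR).$$
This gives $4n_0a_iR=0$ for all $R\in E[N]$, that is, $m$ divides every $a_i$.

We have shown that the finite group $\{M_a\mid a\in\ZZ^r\}$ has $(\ZZ/m\ZZ)^r$ as a quotient. Therefore it has a subgroup isomorphic to $(\ZZ/m\ZZ)^r$.
\end{proof}

\section{The icosahedral curve}\label{icos}

In this section $\zeta$ is a primitive fifth root of unity and $K_0=\QQ(\zeta)$. We keep the notation of Section~\ref{ell} and take
$$q=zw(z^2+zw-w^2),\qquad qh=c\,zw(z^{10}+11z^5w^5-w^{10}),$$
where $c\in K_0^*$ will be chosen later. Thus $d=4$ and $H$ has genus $5$. The zeros of $q$ are $0$, $\infty$, $\zeta+\zeta^4$, $\zeta^2+\zeta^3$. They have a cross-ratio $\lambda$ with $\lambda+\lambda^{-1}=-3$, so $j(E)=2^{14}/5$. This is not an algebraic integer, and therefore $\End_K(E)=\ZZ$.

It is known that the Jacobian of $H$ is isogenous over $K$ to the fifth power of an elliptic curve \cite{Paulhus}. We will recover this, with $E$ as the elliptic curve, and check condition (ii) of Theorem~\ref{lattes}.

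We use the following classical facts \cite[Part~I, Ch.~II]{Klein}. The form $qh$ is invariant under a subgroup $\widetilde G\subset\mathrm{SL}_2(K_0)$ of order $120$, with $G=\widetilde G/\{\pm1\}\cong A_5$. The group $G$ permutes the twelve zeros of $qh$ transitively, with stabilizers of order $5$. The transformations
$$z\mapsto-\frac1z,\qquad z\mapsto\frac{-(\zeta-\zeta^4)z+(\zeta^2-\zeta^3)}{(\zeta^2-\zeta^3)z+(\zeta-\zeta^4)}$$
generate a four-group $V\subset G$, and the zeros of $q$ form one $V$-orbit. We also recall that the space of binary quartic forms is the absolutely irreducible $5$-dimensional representation of $G$.

Over $K$, the inverse image of $V$ in $\widetilde G$ is conjugate to the standard quaternion group, with eigenforms $zw$ and $z^2\pm w^2$. So there are quadratic forms $\ell_1,\ell_2,\ell_3$ on which $V$ acts through its three nontrivial characters $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The $V$-invariant quartic forms make up a $2$-dimensional space. This space contains each $\ell_j^2$, and it defines the quotient map $\PP^1\to\PP^1/V$. In particular,
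$$qh=q_1q_2q_3,\qquad q_1=q,$$
where the $q_i$ are $V$-invariant quartic forms. We write $e_j$ and $p_i$ for the points of $\PP^1/V$ defined by $\ell_j^2$ and $q_i$. These six points are distinct.

The group $G$ acts on $H$ over $K_0$, and $V$ acts compatibly on $X$, $E$ and $H$: one applies a matrix to $(z,w)$ and leaves $u,v,y$ unchanged. A matrix that represents a nontrivial element of $V$ has eigenvalues $\pm\sqrt{-1}$, and $u$ has weight $2$. So it interchanges the two points of $E$ over each of its fixed points in $\PP^1$. Hence $V$ acts freely on $E$, that is, by the translations by $E[2]$.

The next lemma produces maps to $E$ from fractional linear transformations that move one set of branch points to another. Rubin and Silverberg \cite{RS} used such transformations to construct quadratic twists of large rank.

\begin{lem}\label{three}
For each $j\in\{1,2,3\}$ there is a nonconstant $\varphi_j\in\Lambda$ such that $\varphi_j\gamma=\varepsilon_j(\gamma)\varphi_j$ for all $\gamma\in V$, and $4\langle\pi,\varphi_j\rangle=0$.
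\end{lem}

\begin{proof}
Let $\{j,k,l\}=\{1,2,3\}$. An element of order $3$ of $G$ that normalizes $V$ permutes the $e_i$ cyclically. It also permutes the $p_i$ cyclically, since together with $V$ it generates a group of order $12$ that acts freely on the zeros of $qh$.

Choose a coordinate $s$ on $\PP^1/V$ in which this element is multiplication by a cube root of unity. The involution $s\mapsto s(e_j)s(p_1)/s$ interchanges $e_j$ and $p_1$, and takes $\{p_2,p_3\}$ to $\{e_k,e_l\}$. Follow it by the involution that interchanges $e_j$ with $p_1$ and $e_k$ with $e_l$. We obtain an automorphism of $\PP^1/V$ that fixes $e_j$ and $p_1$ and takes $\{p_2,p_3\}$ to $\{e_k,e_l\}$.

We now use the coordinate $\xi=\ell_j^2/q$, for which $e_j=0$ and $p_1=\infty$. The automorphism just found is $\xi\mapsto\kappa\xi$, where
$$\{\kappa p_2,\kappa p_3\}=\{e_k,e_l\},\qquad\kappa\ne0,1.$$

Consider the elliptic curve $E':\eta^2=\xi(\xi-e_k)(\xi-e_l)$. The right-hand side is a constant multiple of $\ell_1^2\ell_2^2\ell_3^2/q^3$. So, for a suitable constant $a$, the pair
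$$\bigl(\xi,\ a\,\ell_1\ell_2\ell_3\,u/q^2\bigr)$$
defines a $V$-invariant morphism $E\to E'$ of degree $4$ that preserves the origins. This is the quotient by $E[2]$, and we identify $E'$ with $E$ so that it becomes multiplication by $2$.

Similarly, $\kappa\xi(\kappa\xi-e_k)(\kappa\xi-e_l)=\kappa^3\xi(\xi-p_2)(\xi-p_3)$ is a constant multiple of $\ell_j^2q_2q_3/q^3$. So, for a suitable constant $a'$,
$$\varphi_j=\bigl(\kappa\xi,\ a'\ell_j\,y/q^2\bigr)$$
is a nonconstant odd morphism $H\to E'=E$. It transforms under $V$ by $\varepsilon_j$.

The morphisms $2\pi\pm\varphi_j:X\to E$ are interchanged by $\sigma$ and have nonconstant sum, so they are nonconstant. We claim that they pull $(O)$ back to the same divisor. If one of them takes the value $O$ at a point of $X$, then $\xi=\kappa\xi$ there, so $\xi$ is $0$ or $\infty$. At such a point $2\pi$ and $\varphi_j$ take the same value $T\in E[2]$.

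Let $t$ be the formal logarithm of $E$ centered at $T$, and put $t_1=t\circ2\pi$ and $t_2=t\circ\varphi_j$. Near $T$, the function $\xi$ or $1/\xi$ equals a nonzero constant times $t^2$ up to higher terms. Hence $t_2^2/t_1^2$ has the value $\kappa^{\pm1}\ne1$ at our point. The formal logarithms of $2\pi\pm\varphi_j$ are $t_1\pm t_2$, and both vanish to the same order as $t_1$. This proves the claim.

Since $(-\varphi_j)^*\LL=\varphi_j^*\LL$, we conclude that
$$4\langle\pi,\varphi_j\rangle=\langle2\pi,\varphi_j\rangle-\langle2\pi,-\varphi_j\rangle=(2\pi+\varphi_j)^*\LL-(2\pi-\varphi_j)^*\LL=0.\qedhere$$
\end{proof}

\begin{lem}\label{rank}
The space $\Lambda\otimes\QQ$ is an absolutely irreducible representation of $G$ of dimension $5$. For every $\psi\in\Lambda$ the class $\langle\pi,\psi\rangle$ has finite order.
\end{lem}

\begin{proof}
The constant elements of $\Lambda$ are the points of $E[2]$, and they form its torsion subgroup. Let $\omega$ be a nonzero regular differential on $E$. The map $\psi\mapsto\psi^*\omega$ induces a $G$-equivariant map
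$$\Lambda\otimes K\to H^0(H_K,\Omega^1).$$
It is injective. Indeed, let $\psi_1,\dots,\psi_r$ be independent modulo constants. Since $\End_K(E)=\ZZ$, the image of $H$ in $E^r$ lies in no translate of a proper abelian subvariety, so the $\psi_i^*\omega$ are linearly independent.

The regular differentials on $H$ are $b(z,w)(w\,dz-z\,dw)/y$ with $b$ a quartic form. So the target is irreducible of dimension $5$. By Lemma~\ref{three} the source is not zero, and the map is an isomorphism. This proves the first assertion.

The $V$-invariants in $\Lambda\otimes\QQ$ have dimension $2$. Together with $\varphi_1,\varphi_2,\varphi_3$ they span the whole space. In view of Lemma~\ref{three}, it remains to treat a $V$-invariant $\psi\in\Lambda$.

Put $B=\langle2\pi,\psi\rangle$. By \eqref{signs}, $\sigma^*B=-B$, so $B$ has degree $0$. Also $B$ is invariant under $\tau$, and it is invariant under $V$ because $2\pi$ and $\psi$ are. Hence $8B$ is the pullback of a class of degree $0$ on $X/(V\times\langle\tau\rangle)$.

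The function field of this quotient is generated by a coordinate on $\PP^1/V$ and by $v/q$, where $(v/q)^2=q_2q_3/q^2$. So the quotient is a double cover of $\PP^1/V$ branched only at $p_2$ and $p_3$, and it has genus $0$. Therefore $8B=0$.
\end{proof}

\begin{thm}\label{five}
Let $K_0=\QQ(\zeta_5)$. For every integer $m>1$ there is a hyperelliptic curve over $K_0$ whose Jacobian $J$ satisfies
$$(\ZZ/m\ZZ)^5\subset J(K_0).$$
The curve may be chosen of genus $O(m^2)$, with an absolute implied constant.
\end{thm}

\begin{proof}
The group $\Gal(K/K_0)$ acts on $\Lambda\otimes\QQ$ through a finite quotient. This action commutes with $G$, whose elements are defined over $K_0$. By Lemma~\ref{rank} and Schur's lemma, it is given by a character with values $\pm1$.

Replacing $c$ by $cc'$ replaces $H$ by its quadratic twist by $c'$. Since the hyperelliptic involution acts on $\Lambda$ as $-1$, this multiplies the character by that of $K_0(\sqrt{c'})/K_0$. We choose $c$ so that the character is trivial.

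Then every conjugate of an element $\psi\in\Lambda$ differs from $\psi$ by a point of $E[2]$, so $2\psi$ is defined over $K_0$. Hence there are five odd morphisms over $K_0$ that satisfy condition (i) of Theorem~\ref{lattes}. They satisfy condition (ii) by Lemma~\ref{rank}. Theorem~\ref{lattes} now gives the required curve $\CC_N$, of genus $4N^2-1$ with $N=4n_0m$.
\end{proof}

\begin{Rem}
Up to the constant $c$, the curves of Theorem~\ref{five} are explicit. They are the pullbacks of
$$v^2=c\,(z^8-z^7+2z^6-3z^5+5z^4+3z^3+2z^2+z+1)$$
along the maps that multiplication by $N$ on $u^2=z^3+z^2-z$ induces on the coordinate $z$.
\end{Rem}

\end{document}
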